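\documentclass[a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[boxed]{algorithm}
\usepackage{algpseudocode}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\MT}{\textsf{MaxT}}
\newcommand{\MM}{\textsf{MinR}}
\newcommand{\myparagraph}[1]{\par\smallskip\noindent{\bf #1:~}}

\title{\bf Simple Algorithms for Preemptive Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In preemptive resource allocation, jobs with lengths, time-windows and resource requirements share identical hosts, and may be interrupted and moved between them. Sarpatwar, Schieber and Shachnai studied instances in which each job needs at most a $\lambda$-fraction of its window. Their main result is an $\Omega(1)$-approximation for {\em throughput maximization} (\MT) with laminar windows and any constant $\lambda<1$. They extend it to arbitrary windows when $\lambda<\frac14$.

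We give a half-page proof, using no outside result, that a greedy algorithm achieves the ratio $\frac{1-\lambda}{6+2\lambda}$ for arbitrary windows and every $\lambda<1$. This implies both theorems. A second greedy rule recovers their sharper ratio for laminar instances with small $\lambda$. For {\em resource minimization} (\MM) with a fixed number $d$ of resources, we give a short proof of an $O(\log d)$-approximation for any constant $\lambda<1$. The earlier bound required $\lambda<\frac14$, and either long windows or an extra factor of $\log^*T$, where $T$ is the time horizon.
\end{abstract}

\section{Introduction}

A server in a data center runs many virtual machines at once, and each of them can be suspended and later resumed on another server. Sarpatwar, Schieber and Shachnai~\cite{SSS} studied the following model of this situation. There is a set $J$ of $n$ jobs. Job $j$ must run in $p_j$ distinct time slots of its window $\chi_j=[r_j,d_j]$. These slots need not be consecutive, and the host may change from one to the next. Jobs can share a host as long as their requirements fit within its capacity.

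In {\em throughput maximization} (\MT) there are $m$ hosts of unit capacity, and job $j$ has a requirement $s_j\in(0,1]$ and a weight $w_j\ge0$. The objective is to maximize the total weight of the completed jobs.

In {\em resource minimization} (\MM) a host has one unit of each of $d$ resources, where $d$ is fixed, and job $j$ has a requirement vector $\bar s_j\in[0,1]^d$. All jobs must be completed, on as few hosts as possible.

An instance has {\em slackness parameter} $\lambda\in(0,1)$ if $p_j\le\lambda|\chi_j|$ for all $j$. It is {\em laminar} if any two windows are nested or disjoint.

\subsection{Prior Work}

The closest work is~\cite{SSS}, whose theorems we number as in the arXiv version. It gives polynomial time algorithms with the following guarantees.
\begin{itemize}
\item[(a)] For \MT, a ratio of $\Omega(1)$ on laminar instances for any constant $\lambda<1$ (Theorem~4, the main result), and on general instances for any constant $\lambda<\frac14$ (Theorem~5).
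\item[(b)] For \MT, the ratio $\frac12-\lambda(\frac12+\frac1m)$ on laminar instances and $\frac18-\lambda(\frac12+\frac1m)$ on general instances, whenever these are positive (Theorems~2 and~3).
\item[(c)] For \MM\ with constant $\lambda<\frac14$, a ratio of $O(\log d)$ if all windows are sufficiently long, and of $O(\log d\log^*T)$ in general, where $T=\max_jd_j$ (Theorems~8 and~9). These algorithms are randomized.
\end{itemize}
The proof of (a) treats jobs with small requirements by solving a linear program and rounding it along the tree of windows. The other jobs are rounded into geometric classes and handled with Lawler's single machine algorithm~\cite{L90} and the theorem of Kalyanasundaram and Pruhs~\cite{KP01} on eliminating migration, recently sharpened by Megow and Zondervan~\cite{MZ26}. General windows are then reduced to laminar ones. We know of no simpler proof of (a)--(c) in the literature.

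Ordering jobs by weight per unit of work is a familiar way to exploit slackness. Jain, Menache, Naor and Yaniv~\cite{JMNY12} analyzed such a greedy algorithm by dual fitting, for parallelizable jobs with deadlines that share one pool of capacity. Lucier, Menache, Naor and Yaniv~\cite{LMNY13} used density and slackness in an online setting. Our algorithms for \MT\ belong to this family.

The problem \MM\ generalizes vector packing. For fixed $d$, Chekuri and Khanna~\cite{CK04} gave an $O(\log d)$-approximation for vector packing, and Sandeep~\cite{S21} showed that this order is optimal unless $\mathrm{P}=\mathrm{NP}$. The method behind (c), which samples configurations from an LP and packs the leftovers separately, goes back to Bansal, Caprara and Sviridenko~\cite{BCS09}.

\subsection{Contributions and Techniques}

Our main contribution is a direct proof of (a), for arbitrary windows and every $\lambda<1$. It consists of Lemma~\ref{lem:prefix} and Section~\ref{sec:general}. We separate the jobs at requirement $\frac12$, scan each class by density, and schedule every job for which there is room. When a job is rejected, all hosts are more than half full in a $(1-\lambda)$-fraction of its window. The union of the rejected windows is therefore at most a constant times larger than the set of such slots. All rejected jobs of an optimal solution must fit in this union, which bounds the loss. The argument needs no linear program, no rounding, no laminar structure, and neither of~\cite{L90,KP01}. Its ratio also exceeds the general bound in (b).

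For the laminar bound in (b) we keep the two-phase plan of~\cite{SSS}, which first selects jobs under area constraints and then places them. A greedy scan takes the place of the LP and its rounding (Section~\ref{sec:laminar}).

In Section~\ref{sec:minr} we obtain both parts of (c) from one theorem. Sampling configurations, measuring the leftovers in the $\ell_\infty$ norm, and the estimates of Lemma~\ref{lem:tail} all follow~\cite{SSS}. We change three things. Our LP has polynomial size, so no approximate separation oracle is needed. The leftovers are placed greedily in their original windows. Finally, the recursion on window lengths, which costs the factor $\log^*T$, is replaced by erasing and redrawing any interval that comes out badly. This last device is the erasure algorithm of Grytczuk, Kozik and Micek~\cite{GKM13} for nonrepetitive sequences, which was inspired by Moser and Tardos~\cite{MT10}.

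The paper~\cite{SSS} also has two side results on instances without slackness (Corollary~3 and Theorem~6), which we do not revisit.

\section{Preliminaries}

The time slots are $1,\dots,T$, and $|I|$ denotes the number of slots in a set $I$. Like the slot-by-slot algorithms of~\cite{SSS}, ours may take time polynomial in $T$ and the input size. The algorithm of Section~\ref{sec:general} is polynomial even if times are encoded in binary. We read $O(\log d)$ as $O(\log 2d)$, to include $d=1$.

For \MT\ we may assume $m\le n$. A {\em bin} is a host in a given slot, and its {\em load} is the total requirement of the jobs placed in it. A bin is {\em heavy} if its load exceeds $\frac12$. A job is {\em short} if $s_j\le\frac12$, and {\em tall} otherwise. The {\em area} of job $j$ is $a_j=s_jp_j$, and its {\em density} is $w_j/a_j$. For a set of jobs $X$, we write $a(X)$ and $w(X)$ for its total area and weight, and put $X[I]=\{j\in X:\chi_j\subseteq I\}$. If a set $O$ can be scheduled on $m$ hosts, then
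\begin{equation}\label{eq:area}
a(O[I])\le m|I|\qquad\text{for every set of slots } I.
\end{equation}

Number the jobs $1,\dots,n$ by non-increasing density, and let $X_k=X\cap\{1,\dots,k\}$. The following standard fact reduces weights to areas.

\begin{lemma}\label{lem:prefix}
Let $S,O\subseteq J$. If $a(S_k)\ge\rho\, a(O_k)$ for all $k$, then $w(S)\ge\rho\, w(O)$.
\end{lemma}
\begin{proof}
Put $\gamma_k=w_k/a_k$ and $\gamma_{n+1}=0$. Every $X\subseteq J$ satisfies $w(X)=\sum_{k=1}^n(\gamma_k-\gamma_{k+1})\,a(X_k)$, and the coefficients are nonnegative.
\end{proof}

\section{Throughput Maximization}

Section~\ref{sec:laminar} gives the sharper ratio for laminar instances with small $\lambda$. Section~\ref{sec:general}, which is independent of it, proves the main theorem.

\subsection{The Laminar Case}\label{sec:laminar}

Suppose that $\mathcal L=\{\chi_j:j\in J\}$ is laminar and that $\omega=\frac12-\lambda(\frac12+\frac1m)$ is positive.

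\myparagraph{Phase 1} Start with $S=\emptyset$, and call a window $\chi\in\mathcal L$ {\em saturated} once $a(S[\chi])\ge\omega m|\chi|$. For $j=1,\dots,n$, add $j$ to $S$ unless $\chi_j$ is contained in a saturated window.

\begin{lemma}\label{lem:select}
Let $O$ be an optimal solution. Then $w(S)\ge\omega\,w(O)$, and $a(S[\chi])\le\frac12(1-\lambda)m|\chi|$ for all $\chi\in\mathcal L$.
\end{lemma}
\begin{proof}
Consider the maximal saturated windows after job $k$ is scanned. They are disjoint, and by~\eqref{eq:area} each satisfies $a(S_k[\chi])\ge\omega\,a(O_k[\chi])$. Every job of $O_k$ whose window lies in none of them belongs to $S_k$. Hence $a(S_k)\ge\omega\,a(O_k)$, and Lemma~\ref{lem:prefix} applies.

The area $a(S[\chi])$ grows only while $\chi$ is unsaturated, and by at most $\lambda|\chi|$ at a time. So it never exceeds $(\omega m+\lambda)|\chi|=\frac12(1-\lambda)m|\chi|$.
\end{proof}

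\myparagraph{Phase 2} Treat the windows $\chi\in\mathcal L$ by non-decreasing length. For each $j\in S$ with $\chi_j=\chi$, repeat the following $p_j$ times: among the slots of $\chi$ not yet used by $j$, place $j$ in a bin where it fits, choosing a nonempty bin if possible.

\begin{theorem}\label{thm:laminar}
For $\lambda<1-\frac2{m+2}$, the two phases yield a $\bigl(\frac12-\lambda(\frac12+\frac1m)\bigr)$-approximation for laminar \MT.
\end{theorem}
\begin{proof}
The bound on $\lambda$ says that $\omega>0$. By Lemma~\ref{lem:select}, it remains to show that Phase~2 never gets stuck.

Call a bin {\em light} if it is neither empty nor heavy. A light bin arises only when a short job $j$ enters an empty bin. Since $j$ fits in any light bin, the slots of $\chi_j$ that it had not yet used contained none. Thus a slot never has two light bins, and just after this step $\chi_j$ has at most $p_j\le\lambda|\chi_j|$ of them. It follows that a window $\chi$ has at most $\lambda|\chi|$ light bins throughout its treatment. Indeed, this holds at the start by induction, because the maximal windows strictly inside $\chi$ are disjoint, and it holds whenever a new light bin arises.

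Suppose that $j$ gets stuck in $\chi=\chi_j$ after using $q<p_j\le\lambda|\chi|$ slots. If $j$ is short, all bins in the other slots of $\chi$ are heavy, so at most $mq$ bins of $\chi$ are not heavy. If $j$ is tall, its own $q$ bins are heavy and the other slots have no empty bin, so at most $(m-1)q+\lambda|\chi|$ bins are not heavy. In both cases $\chi$ has at least $(1-\lambda)m|\chi|$ heavy bins, and its total load exceeds $\frac12(1-\lambda)m|\chi|$. All of this load comes from $S[\chi]$, contradicting Lemma~\ref{lem:select}.
\end{proof}

\subsection{The General Case}\label{sec:general}

We now allow arbitrary windows and any $\lambda\in(0,1)$, and use Algorithm~\ref{alg:greedy}.

\begin{algorithm}[ht]
\caption{Greedy throughput maximization}\label{alg:greedy}
\begin{algorithmic}[1]
\For{each of the two classes, short jobs and tall jobs}
  \State start with all bins empty
  \For{each job $j$ of the class, by non-increasing density}
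    \If{at least $p_j$ slots of $\chi_j$ have a bin in which $j$ fits}
      \State place $j$ in the first such bin of each of the first $p_j$ such slots
    \Else
      \State reject $j$
    \EndIf
  \EndFor
\EndFor
\State return the schedule of larger weight
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $m\ge1$ and $\lambda\in(0,1)$, Algorithm~\ref{alg:greedy} is a polynomial time $\frac{1-\lambda}{6+2\lambda}$-approximation for \MT\ on instances with slackness parameter $\lambda$.
\end{theorem}
\begin{proof}
Fix one of the two classes. Let $S$ be the set of its jobs that the algorithm accepts, and $O$ the set of its jobs in an optimal solution. A job of the class fits in every bin that is not heavy: this is clear for short jobs, and in the run on tall jobs such a bin is empty.

Fix $k$, and consider the moment when the jobs of the class among $1,\dots,k$ have been scanned. Let $F$ be the set of slots in which all $m$ bins are heavy. Then
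\[
m|F|\le 2\,a(S_k).
\]
Loads only grow, so a job $j$ rejected so far had room in every slot of $\chi_j\setminus F$. Hence $|\chi_j\setminus F|<p_j\le\lambda|\chi_j|$, which gives $|\chi_j\setminus F|\le\frac{\lambda}{1-\lambda}|\chi_j\cap F|$.

Let $U$ be the union of the windows of these rejected jobs, and let $\mathcal U$ be a minimal subfamily of these windows with union $U$. No slot lies in three members of $\mathcal U$, since among three intervals with a common point, one is covered by the other two. Therefore
\[
|U|\le|F|+\sum_{\chi\in\mathcal U}|\chi\setminus F|
\le|F|+\frac{\lambda}{1-\lambda}\sum_{\chi\in\mathcal U}|\chi\cap F|
\le\frac{1+\lambda}{1-\lambda}\,|F|.
\]
Each job of $O_k$ is in $S_k$ or has its window inside $U$. By~\eqref{eq:area},
\[
a(O_k)\le a(S_k)+m|U|\le\frac{3+\lambda}{1-\lambda}\,a(S_k).
\]
Lemma~\ref{lem:prefix} yields $w(S)\ge\frac{1-\lambda}{3+\lambda}\,w(O)$. One of the classes carries at least half of the optimal weight, which proves the ratio.

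The contents of the hosts are piecewise constant in time. Each accepted job adds at most two breakpoints, one at its release time and one after its last slot. So the algorithm needs to maintain only $O(n)$ time segments, and it runs in polynomial time.
\end{proof}

Since $\frac{1-\lambda}{6+2\lambda}\ge\frac{1-\lambda}8>\frac18-\lambda(\frac12+\frac1m)$, this implies Theorems~3, 4 and~5 of~\cite{SSS}.

\section{Resource Minimization}\label{sec:minr}

We turn to \MM, again with arbitrary windows and any $\lambda\in(0,1)$. Let $OPT$ be the optimal number of hosts. Besides polynomial time linear programming, we use two standard tools.
\begin{itemize}
\item {\em Carath\'eodory decomposition}~\cite{GLS88}. A rational point of a polytope given by rational inequalities can be written as a convex combination of vertices in polynomial time.
\item {\em McDiarmid's inequality}~\cite{M89}. Let $f$ be a function of $L$ independent random variables that changes by at most $b$ when one variable is changed. Then $\Pr[f\ge\mathbb Ef+\psi]\le\exp(-2\psi^2/(Lb^2))$ for all $\psi>0$.
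\end{itemize}

\subsection{Configuration LP}

Let $J_t=\{j:t\in\chi_j\}$. The {\em size} of job $j$ is $\sigma_j=\|\bar s_j\|_\infty$. The job is {\em large} if $\sigma_j>1/d$, and {\em small} otherwise. A {\em configuration} is a set of jobs that fit together on one host. Its total size is at most $d$, so it contains fewer than $d^2$ large jobs. The family $\mathcal C_t$ of configurations made of large jobs of $J_t$, including the empty one, thus has polynomial size. Consider the following constraints on variables $x_{C,t}\ge0$ for $C\in\mathcal C_t$, and $y_{jt}\in[0,1]$ for $j\in J_t$:
\begin{align}
&\textstyle\sum_{t\in\chi_j}y_{jt}=p_j &&\text{for all } j,\label{lp:len}\\
&\textstyle\sum_{j\in J_t}y_{jt}\,\bar s_j\le m\bar1^d &&\text{for all } t,\label{lp:vol}\\
&\textstyle\sum_{C\in\mathcal C_t}x_{C,t}=m &&\text{for all } t,\notag\\
&\textstyle\sum_{C\in\mathcal C_t:\,j\in C}x_{C,t}=y_{jt} &&\text{for all $t$ and all large } j\in J_t.\notag
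\end{align}
A schedule on $m$ hosts gives a solution: $y_{jt}$ indicates that $j$ runs in slot $t$, and $x_{C,t}$ counts the hosts whose set of large jobs in slot $t$ is $C$. From now on, $m$ is the least positive integer for which a solution exists, and $(x,y)$ is such a solution. Then $m\le OPT\le n$.

\begin{lemma}\label{lem:trial}
For each slot $t$, one can draw in polynomial time a random subset of $J_t$ that fits on three hosts and contains each $j\in J_t$ with probability at least $y_{jt}/m$.
\end{lemma}
\begin{proof}
The first host receives $C\in\mathcal C_t$ with probability $x_{C,t}/m$. By~\eqref{lp:vol}, the vector $(y_{jt}/m)$, indexed by the small jobs of $J_t$, lies in the polytope $\{z:0\le z_j\le1,\ \sum_jz_j\bar s_j\le\bar1^d\}$. Draw a random vertex $z$ whose mean is this vector. The jobs with $z_j=1$ fit on the second host. A vertex has at most $d$ fractional coordinates, and any $d$ small jobs fit on the third host. So a small job is included with probability $\Pr[z_j>0]\ge\mathbb Ez_j=y_{jt}/m$.
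\end{proof}

\subsection{The Algorithm}

Let $K=\lceil c\ln 2d\rceil$ and $\delta=1/(72K^2d^2)$. We take the absolute constant $c$ large enough that, for all $d\ge1$,
\begin{equation}\label{eq:K}
d\,e^{-K/2}\le\delta^4/4 .
\end{equation}
A {\em sample} $A_t$ for slot $t$ is the union of $Km$ independent draws from Lemma~\ref{lem:trial}. It fits on $3Km$ hosts, and it misses $j\in J_t$ with probability at most $(1-y_{jt}/m)^{Km}\le e^{-Ky_{jt}}$. Define the {\em residual length} of job $j$ and the {\em residual area} of an interval $I$ by
\[
p'_j=\max\bigl\{0,\ p_j-|\{t\in\chi_j:j\in A_t\}|\bigr\},
\qquad R(I)=\sum_{j\in J[I]}\sigma_jp'_j .
\]
Call $I$ {\em overloaded} if $R(I)>m|I|$. This depends only on the samples for the slots of $I$. Algorithm~\ref{alg:minr} finds samples with no overloaded interval, and then schedules the residual lengths on new hosts. The {\em residual load} of a slot is the total size of the jobs given to it so far in Step~\ref{step:res}.

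\begin{algorithm}[ht]
\caption{Resource minimization}\label{alg:minr}
\begin{algorithmic}[1]
\State Compute $m$ and $(x,y)$.
\State\label{step:erase} While some slot has no sample, draw a fresh sample for the first such slot $t$. If an interval ending at $t$ is now overloaded, erase all samples of the shortest such interval.
\State In each slot $t$, run the jobs of $A_t$ on $3Km$ hosts, omitting jobs that are already complete.
\State\label{step:res} Scan the jobs by non-decreasing $|\chi_j|$. Among the slots $t\in\chi_j$ with $j\notin A_t$, give $j$ to the $p'_j$ slots of least residual load.
\State\label{step:ff} In each slot, pack the jobs of Step~\ref{step:res} on new hosts by First Fit, using the sizes $\sigma_j$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We first bound the probability that a single interval is overloaded.

\begin{lemma}\label{lem:tail}
If the slots of an interval $I$ of length $L\ge1$ receive independent samples, then $I$ is overloaded with probability at most $q_L=\frac12\delta^2e^{-2\delta L}$.
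\end{lemma}
\begin{proof}
Fix $j\in J[I]$ and give each slot $t\in\chi_j$ the mass $y_{jt}$. Starting from singletons, repeatedly merge two groups of slots that both have mass below $\frac12$. In the end every group has mass at most $1$, and at most one has mass below $\frac12$. By~\eqref{lp:len}, we can pick $p_j$ groups of mass at least $\frac12$. For each of them, the probability that all of its samples miss $j$ is at most $e^{-K/2}$. Since $p'_j$ is at most the number of picked groups for which this happens, $\mathbb Ep'_j\le e^{-K/2}p_j$.

Summing~\eqref{lp:vol} over the resources and over $t\in I$ gives $\sum_{j\in J[I]}\sigma_jp_j\le dmL$. By~\eqref{eq:K}, $\mathbb ER(I)\le\frac14\delta^4mL\le\frac12mL$. Markov's inequality thus bounds the probability of overload by $\delta^4/4$. A sample has total size at most $3Kmd$, so replacing one sample changes $R(I)$ by at most this amount. McDiarmid's inequality with $\psi=mL/2$ bounds the same probability by $\exp(-L/(18K^2d^2))=e^{-4\delta L}$. The geometric mean of the two bounds is $q_L$.
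\end{proof}

A union bound over possible executions now shows that Step~\ref{step:erase} ends quickly.

\begin{lemma}\label{lem:erase}
Step~\ref{step:erase} draws more than $N$ samples with probability at most $e^{\delta T-\delta N/2}$. When it ends, no interval is overloaded.
\end{lemma}
\begin{proof}
Only suffixes are erased. So each interval passed the test when the final sample for its last slot was drawn, and has not changed since. This proves the second claim.

For the first, imagine an independent sample prepared in advance for every pair $(i,t)$, to be used if the $i$th draw is for slot $t$. Let $L_i\ge0$ be the number of samples erased after the $i$th draw. A given sequence $(L_1,\dots,L_N)$ determines the slot of each of these draws, and hence which prepared samples each erasure removes. These sets of samples are disjoint, and each must overload its interval. By Lemma~\ref{lem:tail}, the sequence occurs with probability at most $\prod_iq_{L_i}$, where $q_0=1$.

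If the step has not ended after $N$ draws, then $\sum_iL_i>N-T$. As $\sum_{L\ge1}e^{-\delta L}\le1/\delta$, the probability of this is at most
\[
e^{-\delta(N-T)}\Bigl(\sum_{L\ge0}q_Le^{\delta L}\Bigr)^{N}
\le e^{-\delta(N-T)}\Bigl(1+\frac\delta2\Bigr)^N
\le e^{\delta T-\delta N/2}.\qedhere
\]
\end{proof}

It remains to count the hosts.

\begin{theorem}\label{thm:minr}
For any fixed $d\ge1$, Algorithm~\ref{alg:minr} schedules all jobs of a \MM\ instance with slackness parameter $\lambda\in(0,1)$ on $O\bigl(\log 2d+\frac1{1-\lambda}\bigr)\cdot OPT$ hosts. For any $\epsilon\in(0,1)$, with probability at least $1-\epsilon$ it ends in time polynomial in the input size, $T$ and $\log(1/\epsilon)$.
\end{theorem}
\begin{proof}
The time bound is Lemma~\ref{lem:erase} with $N=2T+\lceil\frac2\delta\ln\frac1\epsilon\rceil$.

Let $B=3m/(1-\lambda)$, and consider the turn of a job $j$ with $p'_j>0$ in Step~\ref{step:res}. The windows of earlier jobs are no longer than $\chi_j$, so those that meet $\chi_j$ all lie in one interval $I\subseteq[1,T]$ with $|I|\le3|\chi_j|$. The total residual load in $\chi_j$ is therefore at most $R(I)\le3m|\chi_j|$. Hence at most $(1-\lambda)|\chi_j|$ slots of $\chi_j$ have residual load above $B$, and at least $\lambda|\chi_j|\ge p_j$ slots do not. Only $p_j-p'_j$ slots have $j\in A_t$, so $j$ is given to $p'_j$ slots of residual load at most $B$.

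Thus every job is completed, and no residual load exceeds $B+1$. First Fit leaves at most one of its hosts half full or less, so Step~\ref{step:ff} uses at most $2B+3$ hosts. Jobs of total size at most $1$ fit on a host in all $d$ resources. The schedule is therefore feasible, and it uses at most
\[
3Km+\frac{6m}{1-\lambda}+3\le\Bigl(3K+\frac6{1-\lambda}+3\Bigr)OPT
\]
hosts.
\end{proof}

For constant $\lambda$ the ratio is $O(\log d)$, whatever the window lengths. This implies Theorems~8 and~9 of~\cite{SSS}.

\end{document}
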